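# Linear Combinations of Data Vectors: An Exact Bound and a Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Expressibility problem asks whether a data vector is a sum of renamed copies of given vectors. For unordered data, Hofman, Leroux and Totzke bounded the number of data values that such a sum needs, and deduced that the problem is NP-complete over $\mathbb Z^d$. We determine the optimal bound, and we determine all domains to which their result extends.

If the target has support of size $n$ and the base vectors have supports of sizes $k_1\ge\dots\ge k_m\ge1$, then $\max(n,k_1)+\sum_i(k_i-1)$ unordered data values suffice. This is tight for all positive values of the parameters.

Next we allow any countable homogeneous domain with a finite relational signature. If the domain is monadically stable, the optimal bound for total support size $s$ is $\Theta(s^h)$, where $h$ is the Morley rank. Expressibility is then NP-complete, and in P for reversible instances. Every other domain has no polynomial bound, and its Expressibility problem is PSPACE-hard. The problem is PSPACE-complete for cyclically ordered data and NEXPTIME-complete for the random graph.

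## 1 Introduction

A token in a Petri net may carry a datum, such as a process name or a time stamp. Counting tokens separately for each datum gives a *data vector*, a finitely supported function from a data domain $\mathbb D$ to a commutative monoid $M$. A transition cannot distinguish data that are related by an automorphism of $\mathbb D$, so its effect is a data vector up to renaming. This leads to the *Expressibility* problem.

> **Input:** a finite set $V$ of data vectors and a data vector $x$.
> **Question:** is $x$ a finite sum of vectors $v\circ\theta$ with $v\in V$ and $\theta\in\mathrm{Aut}(\mathbb D)$?

A sum may need data that do not occur in $x$. Suppose that data can only be compared for equality, that $v$ has the two nonzero values $2$ and $-3$, and that $x$ has the single nonzero value $-6$. Any solution has six summands. There is one with two auxiliary data, each of which receives $2+2+2-3-3$. One auxiliary datum is not enough, since no six numbers from $\{2,-3\}$ add up to zero.

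**Contributions and Outline.** Let $x$ have support of size $n$, and let the base vectors have supports of sizes $k_1\ge\dots\ge k_m\ge 1$. For unordered data, Hofman, Leroux and Totzke [15, Theorem 7] showed that $n+1+\sum_i(2k_i-1)$ data suffice. In Sections 3 and 4 we replace this by the exact value
$$\max(n,k_1)+\sum_{i}(k_i-1).$$

Section 4 also extends the polynomial bound and the NP algorithm to all monadically stable domains. These include nested data of any fixed depth, such as threads within processes within machines.

Section 5 shows that no further extension is possible (Theorem 15). A homogeneous domain with a finite relational signature has a polynomial bound if, and only if, it is monadically stable. Unless NP = PSPACE, the same condition characterises membership in NP.

Section 6 treats reversible vectors. In Section 7 we obtain the exact complexity for cyclically ordered data and for every homogeneous graph. We do not determine it for every hard domain.

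**Related Research and Motivation.** Over $(\mathbb Q,<)$, Hofman and Lasota [14] proved Expressibility equivalent to Petri net reachability, up to an exponential blowup. For vectors indexed by $k$-element sets of unordered data, Hofman and Różycki [16] gave an NEXPTIME algorithm. Orbit-finite equations and inequalities over equality atoms are studied in [9, 10]. Equations over fields, for the random graph and related domains, are studied in [24]. Guttenberg, Kamiński and Lasota [12] proved integer reachability decidable for data VASS with orbit-finite control.

Histograms and the merging of their columns come from [15]. Our count in Lemma 2 is a relative of the Cockayne–Lorimer theorem on Ramsey numbers of matchings [7], which gives its case $n\le1$. Lemma 9 follows [14] in laying out a run along an order. Proposition 17 adapts [15, Theorems 11 and 15], and the separation of reversible from irreversible summands in Section 7 follows [16].

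## 2 Data Vectors

A *data domain* is a nonempty countable structure $\mathbb D$ with a finite relational signature that is *homogeneous*: every isomorphism between finite substructures extends to an automorphism. *Unordered data* form an infinite set with no relations. We write $G=\mathrm{Aut}(\mathbb D)$, and $G_C$ for the pointwise stabiliser of a finite set $C$. Each $G_C$ has finitely many orbits on tuples of any given length.

The *support* of $v:\mathbb D\to M$ is the finite set $\mathrm{supp}(v)=\{\alpha\mid v(\alpha)\ne0\}$, and its *weight* is $\mathrm{wt}(v)=\sum_\alpha v(\alpha)$. A *copy* of $v$ is a vector $\theta v=v\circ\theta^{-1}$ with $\theta\in G$. A *permutation sum* of $V$ is a finite sum of copies of vectors from $V$. It *uses* the data in the supports of its summands.

The *size* of an instance $(V,x)$ is
$$|\mathrm{supp}(x)|+\sum_{v\in V}|\mathrm{supp}(v)|.$$
Let $b_{\mathbb D}(s)\in\mathbb N\cup\{\infty\}$ be the least number of data that suffices for every positive instance of size at most $s$, over every commutative monoid.

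In complexity statements the domain is fixed and $M=\mathbb Z^d$. An input lists $d$, a finite substructure of $\mathbb D$ containing all supports, and the values in binary.

## 3 Histograms

Let $P$ be a finite nonempty set and $I$ a countably infinite set. A *histogram of degree $N$* is a function $H:P\times I\to\mathbb N$ whose rows $H(\alpha,\cdot)$ sum to $N$ and whose columns $H(\cdot,\beta)$ sum to at most $N$. Its *support* is the set of indices of nonzero columns. Histograms of degree one are the graphs of injections $P\to I$.

**Theorem 1** ([15, Theorem 3]). *The histograms of degree $N$ are exactly the sums of $N$ histograms of degree one.*

A map $\mu:I\to I$ merges columns by $(\mu H)(\alpha,\gamma)=\sum_{\mu(\beta)=\gamma}H(\alpha,\beta)$.

**Lemma 2.** *Let $H_1,\dots,H_m$ be histograms with $k_1,\dots,k_m$ rows, let $k=\max_i k_i$, and let $S\subseteq I$ have $n$ elements. There is a map $\mu$ fixing $S$ pointwise such that all $\mu H_i$ are histograms and*
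$$\Big|S\cup\bigcup_i\mathrm{supp}(\mu H_i)\Big|\le\max(n,k)+\sum_i(k_i-1).$$

*Proof.* Among the maps that fix $S$ and yield histograms, choose one minimising the size of the set $T$ on the left. Let $N_i$ be the degree of $H_i$, and let $\ell_i(\beta)$ be the sum of column $\beta$ of $\mu H_i$. Say that distinct $\beta,\gamma\in T$ *conflict in $i$* if $\ell_i(\beta)+\ell_i(\gamma)>N_i$. By minimality, every element of $T\setminus S$ conflicts with every other element of $T$ in some $i$.

Fix $i$. Sort $T$ by decreasing $\ell_i$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the values, padded with zeros. Their sum is $k_iN_i$, so some $j\in\{1,\dots,k_i\}$ satisfies
$$\lambda_j+\lambda_{2k_i+1-j}\le N_i.$$
Let $A_i$ consist of the elements in positions below $j$, and $B_i$ of those in positions $j,\dots,2k_i-j$. With $b_i=k_i-j$ we have
$$|A_i|\le k_i-1-b_i,\qquad |B_i|\le2b_i+1,\qquad b_i+1\le k.$$
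If two elements outside $A_i$ conflict in $i$, both lie in $B_i$.

Put $W=T\setminus\bigcup_iA_i$, $F=W\setminus S$ and $b=\sum_ib_i$. It suffices to prove that $|F|\le b$ or $|W|\le k+b$. Discard the sets $B_i$ with $b_i=0$. Every element of $F$ still shares some $B_i$ with every other element of $W$.

If $|W|\le1$, or if $W\subseteq B_i$ for some $i$, then $|W|\le k+b$. If every element of $F$ lies in at least three of the sets, then $3|F|\le\sum_{b_i\ge1}(2b_i+1)\le3b$.

In the remaining case some $\beta\in F$ lies in exactly two sets, say $B_1$ and $B_2$. Together they cover $W$, and neither does so alone.

- If $F\subseteq B_1\cap B_2$, then $|F|\le2b_1$ and $|F|\le2b_2$. Hence $|F|\le b$.
- Otherwise, by symmetry, there is $\gamma\in F\setminus B_2$. Each element of $W\setminus B_1$ shares with $\gamma$ a set other than $B_1$ and $B_2$, so $|W\setminus B_1|\le2(b-b_1-b_2)$. Also $|W\setminus B_1|\le|B_2\setminus\{\beta\}|\le2b_2$. Averaging gives $|W\setminus B_1|\le b-b_1$. Hence $|W|\le b+b_1+1\le k+b$. ∎

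## 4 Expressibility

### Unordered Data

**Theorem 3.** *Consider unordered data and any commutative monoid. Let $v_1,\dots,v_m$ have supports of sizes $k_1\ge\dots\ge k_m\ge1$, and let $|\mathrm{supp}(x)|=n$. If $x$ is a permutation sum of these vectors, then it is one that uses at most*
$$\max(n,k_1)+\sum_i(k_i-1)$$
*data. For every choice of $n\ge1$ and $k_1,\dots,k_m$, some positive instance over a group $\mathbb Z^d$ needs this many.*

*Proof.* Given a sum, let $H_i(\alpha,\beta)$ count the copies of $v_i$ that send $\alpha\in\mathrm{supp}(v_i)$ to $\beta$. These are histograms, and
$$x(\beta)=\sum_{i,\alpha}H_i(\alpha,\beta)\,v_i(\alpha)\quad\text{for all }\beta.\tag{1}$$
Conversely, by Theorem 1, histograms satisfying (1) yield a sum that uses only their supports. Apply Lemma 2 with $S=\mathrm{supp}(x)$. Since $\mu$ fixes $S$, we have $\sum_{\mu(\beta)=\gamma}x(\beta)=x(\gamma)$. So the merged histograms satisfy (1), which proves the upper bound.

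The lower bound is trivial for $k_1=1$. Vectors with singleton support can be added to an instance in new coordinates, where they cannot be used. We therefore assume that all $k_i\ge2$. Put
$$r_1=\max(n,k_1)-n+k_1-1,\qquad r_i=k_i-1\quad(i\ge2).$$

We first choose the columns of the intended solution. They are vectors $t_1,\dots,t_n,u_1,\dots,u_m$ in $\mathbb N^{k_1}\times\dots\times\mathbb N^{k_m}$. Write $w[i]$ for block $i$ of $w$, and $|w[i]|$ for the sum of its entries. For each $i$ we require a number $N_i$ such that:

- (a) $u_j[i]=0$ for $j>i$, and the entries of $u_i[i]$ are positive, have gcd one, and are not all equal;
- (b) $\sum_jt_j[i]+\sum_jr_ju_j[i]=(N_i,\dots,N_i)$;
- (c) $N_i-|u_i[i]|<|w[i]|<|u_i[i]|\le N_i$ for every $w$ in the list $O_i=(t_1,\dots,t_n,u_1,\dots,u_{i-1})$.

Take a large integer $q$. If $i\ge2$ or $n\ge k_1$, set $N_i=r_iq$ and $u_i[i]=(q,\dots,q,q-1,1)$. Condition (b) leaves $(0,\dots,0,r_i,r_i(q-1))$ to be distributed. Give $(0,\dots,0,1)$ to every member of $O_i$ except $t_1$, and give the remainder to $t_1$. Since $O_i$ has at least two members, (c) holds.

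If $i=1$ and $n<k_1$, set $N_1=(2k_1-1)q$ and
$$u_1[1]=(q+1,q,\dots,q),\quad t_1[1]=(q-r_1,q,\dots,q),\quad t_j[1]=(q,\dots,q)\ \ (j\ge2).$$
These also satisfy the conditions.

Let $L=\sum_i\mathbb Zu_i$ and $M=\mathbb Z^{k_1+\dots+k_m}/L$. By (a), the $u_i$ are linearly independent, and an integral vector in their rational span lies in $L$. Hence $M\cong\mathbb Z^d$.

Let the values of $v_i$ be the classes of the unit vectors of block $i$. Let the values of $x$ be the classes of $t_1,\dots,t_n$. The first nonzero block of a nonzero element of $L$ is an integer multiple of some $u_i[i]$. So by (a) and (c), all these values are nonzero. By (b) and (c), the columns $t_j$ together with $r_j$ copies of each $u_j$ form histograms satisfying (1). The instance is therefore positive.

Now take any solution, and let $w_\beta$ be the concatenation of its histogram columns at $\beta$. Then $w_\beta\in t_j+L$ at the $j$th datum of $x$, and $w_\beta\in L$ elsewhere. Hence $\sum_\beta w_\beta$ differs from the total in (b) by an element of $L$ with constant blocks. By (a) this element is zero. So the degrees are again $N_i$, and $0\le|w_\beta[i]|\le N_i$.

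Write $w_\beta=w_0+\sum_ic_iu_i$, where $w_0$ is $t_j$ or $0$. We claim that $w=w_0+\sum_{j<i}c_ju_j$ is zero or belongs to $O_i$. This holds for $i=1$. Given the claim for $i$, we have
$$0\le|w[i]|+c_i|u_i[i]|\le N_i.$$
By (c), this forces $c_i=0$ if $w\in O_i$, and $c_i\in\{0,1\}$ if $w=0$. The claim follows for $i+1$.

Thus the column at the $j$th datum of $x$ is $t_j$, and every other nonzero column is some $u_i$. By (b) and linear independence, $u_i$ occurs exactly $r_i$ times. The solution uses $n+\sum_ir_i$ data, as required. ∎

### Monadically Stable Data

A structure is *stable* if no formula linearly orders arbitrarily large sets of tuples. It is *monadically stable* if all its expansions by unary predicates are stable. We use the following description, due to Bodor [2] and based on work of Lachlan [19].

**Theorem 4** ([2]). *A data domain is monadically stable if, and only if, its automorphism group can be built from permutation groups on finite sets by finitely many of these operations:*

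- *the direct product, acting on the disjoint union;*
- *the wreath product $G'\wr\mathrm{Sym}(\mathbb N)$, acting on $A\times\mathbb N$, where $G'$ acts on $A$;*
- *passing to a supergroup of finite index on the same set.*

Define the *depth* of a construction to be $0$ for finite sets and the maximum for products. A wreath product adds one, and a supergroup changes nothing. The Morley rank obeys the same recursion. For the last operation, note that a closed subgroup of finite index is open, so the sets definable with parameters do not change. Hence the depth is the Morley rank of $\mathbb D$.

**Theorem 5.** *If $\mathbb D$ is monadically stable of Morley rank $h$, then $b_{\mathbb D}(s)=O(s^h)$.*

*Proof.* We prove a stronger statement by induction on the construction. Let $v_1,\dots,v_m$ be a list of vectors, possibly with repetitions, whose size together with $x$ is at most $s$. If $x$ is a sum with $N_i$ copies of each $v_i$, then it is such a sum with *the same* $N_i$ that uses $O(s^h)$ data.

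Finite sets are trivial. For a product, treat the two restrictions separately and pair up their summands. This is possible because the multiplicities are preserved. If $G=\bigcup_jG'g_j$ is a finite union of cosets, apply the hypothesis for $G'$ to the list of all $g_jv_i$.

Let $G=G'\wr\mathrm{Sym}(\mathbb N)$, and ignore zero vectors in the list. Call $v^\alpha=v(\cdot,\alpha)$ a *slice* of $v$, and put $P_i=\{\alpha\mid v_i^\alpha\ne0\}$. A copy of $v_i$ is specified by an injection $P_i\to\mathbb N$ and an arbitrary $G'$-copy of each nonzero slice. The injections in the given sum define histograms $H_i$ with the following property.

> For every $\beta$, the slice $x^\beta$ is a sum containing exactly $H_i(\alpha,\beta)$ many $G'$-copies of each $v_i^\alpha$.

Apply Lemma 2 with $S=\{\beta\mid x^\beta\ne0\}$. Merging preserves the property and leaves at most $2s$ nonzero columns. By induction, the sum in each column can be chosen to use $O(s^{h-1})$ data. Decompose each merged histogram into $N_i$ injections by Theorem 1, and distribute the chosen copies of the slices among these injections. ∎

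**Corollary 6.** *Expressibility is NP-complete over every monadically stable data domain.*

*Proof.* Instances supported on one datum are integer linear programs, as taking weights shows. This gives hardness.

The construction in Theorem 4 identifies each datum with a tag from a finite set, followed by at most $h$ natural numbers. Applying one permutation of $\mathbb N$ to all these numbers is an automorphism. So the relations depend only on the tags and on equalities between the numbers. We can therefore embed the input structure in polynomial time, one element after another. Homogeneity guarantees an image for the next element, and there are polynomially many equality patterns to try.

By Theorem 5 we may guess a set $T$ of polynomially many data that a solution uses. Its summands lie in $\mathbb Z^D$, where $D=d|T|$. Eisenbrand and Shmonin [8] proved that a nonnegative integer combination of vectors in $\{-\Delta,\dots,\Delta\}^D$ is such a combination of at most $2D\log_2(4D\Delta)$ of them. Guess these copies as partial isomorphisms into $T$. What remains is an integer linear program of polynomial size. ∎

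## 5 Hardness

We give a reduction for each of three configurations, and then show that every domain that is not monadically stable has one of them.

**Definition 7.** A domain *has an order*, *has shattering*, or *has pairs* if the corresponding condition holds for some finite nonempty $C\subseteq\mathbb D$.

- **Order.** Some $G_C$-invariant strict partial order $\prec$ on $\mathbb D$ has arbitrarily long chains.
- **Shattering.** For some $G_C$-invariant binary relation $\varphi$ there are arbitrarily large finite sets $A$, each of whose subsets has the form $\{\alpha\in A\mid\varphi(\beta,\alpha)\}$.
- **Pairs.** The group $G_C$ acts on a set $Y$. There are a $G_C$-invariant set $X\subseteq\mathbb D$, an equivariant map $\sigma$ from $X$ to the two-element subsets of $Y$, and distinct $y_0,y_1,\ldots\in Y$, such that $\{y_i,y_j\}\in\sigma(X)$ whenever $i+j$ is odd.

We name the coordinates of $\mathbb Z^d$. The *token* $\mathsf T(\alpha)$ is the vector with a single $1$, in coordinate $\mathsf T$ at datum $\alpha$. Positive terms *produce* tokens and negative terms *consume* them.

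### Anchors

The configurations involve parameters, so we need a way to keep data in place. Fix data $\gamma_1,\dots,\gamma_q$, called *anchors*. Equip each $v\in V$ with finite sets $P_{v,1}=\{\gamma_1\},P_{v,2},\dots,P_{v,q}$ of data. A sum is *anchored* if every summand $\theta v$ satisfies $\gamma_j\in\theta(P_{v,j})$ for all $j$.

**Lemma 8.** *From such an instance $(V,x)$ and a number $K$ in binary, one can compute in polynomial time an ordinary instance $(V',x')$ with the following properties.*

1. *If $x$ is an anchored sum with at most $K$ summands, then $(V',x')$ is positive.*
2. *Every solution of $(V',x')$ yields an anchored sum for $x$ that uses no additional data.*

*The size grows by $O(q+\sum_{v,j}|P_{v,j}|)$.*

*Proof.* Add coordinates $\mathsf A_1,\dots,\mathsf A_q$, and put $p=\sum_j\mathsf A_j(\gamma_j)$ and $x'=x+Kp$. The set $V'$ contains $p$, the vectors
$$v+\sum_j\sum_{\alpha\in P_{v,j}}\mathsf A_j(\alpha)\qquad(v\in V),$$
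and the *erasers* $-\mathsf A_j(\alpha)$ for $j\ge2$ and $\alpha\in P_{v,j}$.

For (1), pad the sum with $p$ and erase the tokens that miss their anchors. For (2), coordinate $\mathsf A_1$ shows that exactly $K$ summands are not erasers. Each of them produces $\mathsf A_j(\gamma_j)$ at most once, so each produces it exactly once. Now delete the new coordinates. ∎

Below, each $\gamma\in C$ is an anchor whose set is always $\{\gamma\}$, so anchored summands use only automorphisms in $G_C$. A token written without an argument is located at $\gamma_1\in C$.

### Orders

**Lemma 9.** *If $\mathbb D$ has an order, then Expressibility is PSPACE-hard, and $b_{\mathbb D}(s)=\infty$ for some $s$.*

*Proof.* Take a Petri net with $d$ places and markings $m_0,m_1\in\mathbb N^d$. For each place, add an idle transition that consumes and returns one token. Write $m(\alpha)$ for the vector with value $m$ at $\alpha$. The target is $\mathsf{Start}+\mathsf{Stop}$. The allowed summands are
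$$\mathsf{Start}+m_0(\alpha),\qquad\mathsf{Stop}-m_1(\alpha),\qquad-\mathrm{pre}_t(\alpha)+\mathrm{post}_t(\beta)\quad(\alpha\prec\beta),$$
where $t$ ranges over transitions. We obtain $V$ by letting $\alpha$ and $(\alpha,\beta)$ range over fixed representatives of the $G_C$-orbits.

A run gives a solution: put its markings along a chain, and move unaffected tokens by idle transitions.

Conversely, a solution has one start and one stop. Sort its transition summands by $\alpha$, along a linear extension of $\prec$. Every token consumed at or before $\alpha$ comes from the start or from a summand whose first datum is strictly before $\alpha$. So the sorted sequence is firable from $m_0$. Taking weights shows that it ends in $m_1$.

Reachability in 1-safe nets is PSPACE-hard [5], and a shortest run gives at most $(d+1)2^d+2$ summands. Lemma 8 completes the reduction.

For the second claim, use the transition $p\to p+q$ with $m_0=p$ and $m_1=p+Nq$. The size does not depend on $N$. In any solution the $p$-tokens form an acyclic integral flow of value one. This is a path with at least $N$ edges, so more than $N$ data are used. ∎

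### Tilings

The other two reductions start from a tiling problem. Its input is $n\ge1$ in unary and a set of tiles, some of which are *seeds*. A tile $t$ has edge colours $W(t),E(t),S(t),U(t)$ on its west, east, south and upper sides. With $N=2^n$, the question is whether the torus $\mathbb Z_N^2$ has a tiling with matching colours and exactly one seed. This problem is NEXPTIME-hard: use [3, Theorem 6.1.2] and build the initial word into the tiles.

Let $\mathsf{Cost}_t$ be the token $\mathsf{Seed}$ if $t$ is a seed, and the token $\mathsf{Area}$ otherwise. Put $\mathit{budget}=\mathsf{Seed}+(N^2-1)\mathsf{Area}$ and
$$\mathit{tile}_t(a,b,c)=-\mathsf{Cost}_t-\mathsf{Hor}_{W(t)}(a)+\mathsf{Hor}_{E(t)}(b)-\mathsf{Ver}_{S(t)}(a)+\mathsf{Ver}_{U(t)}(c).$$

**Lemma 10.** *Numbers $m(t,a)\in\mathbb N$, for $a\in\mathbb Z_N^2$, satisfy*
$$\mathit{budget}+\sum_{t,a}m(t,a)\,\mathit{tile}_t\big(a,\ a+(1,0),\ a+(0,1)\big)=0\tag{2}$$
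*if, and only if, $m$ is the indicator function of a valid tiling.*

*Proof.* Summing over colours shows that neighbouring cells carry equally many tiles. The total is $N^2$, so each cell carries one. The equations then say exactly that colours match and that there is one seed. ∎

### Shattering

Suppose that $\varphi$ witnesses shattering. A *$k$-cube* consists of data $\alpha_{l,j}$, for $1\le l\le k$ and $j\in\{0,1,2\}$, and data $\beta_u$, for $u\in\{0,1,2\}^k$, subject to two conditions. First,
$$\varphi(\beta_u,\alpha_{l,j})\iff j\le u_l.\tag{3}$$
Second, the *frames*
$$F_u=\Big(\beta_u;\ (\beta_{u+e_l},\ \alpha_{l,u_l},\ \alpha_{l,u_l+1})_{l=1}^k\Big),\qquad u\in\{0,1\}^k,$$
lie in a single $G_C$-orbit. Here $e_l$ is the $l$th unit vector.

**Lemma 11.** *There are $k$-cubes, for all $k$, such that the labelled substructure on $C$ and $F_0$ can be computed in time polynomial in $k$.*

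*Proof.* For any $L$, shattering gives data satisfying (3) with $j\in\{1,\dots,L\}$ and $u\in\{1,\dots,L\}^k$. Colour each sequence of pairs $(u_l<u'_l)_{l=1}^k$ by the orbit of the corresponding frame, with $u'_l$ in place of $u_l+1$. For large $L$, the product Ramsey theorem [11] gives a three-element set in each coordinate such that all sequences of pairs from these sets have one colour. This is a cube.

Keeping some coordinates of a cube and fixing the others to $0$ gives a cube again. Let $r\ge2$ bound the arities of the signature. Colour each set of $r$ coordinates by the orbit of its restricted frame. By Ramsey's theorem there are arbitrarily large cubes with only one such colour. Some colour occurs for infinitely many $k$, and hence, by restriction, for all $k\ge r$. An atomic formula about $C$ and $F_0$ involves at most $r$ coordinates. Its truth value can therefore be read from this one fixed colour. ∎

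**Lemma 12.** *If $\mathbb D$ has shattering, then Expressibility is NEXPTIME-hard, and $b_{\mathbb D}(s)\ge2^{\Omega(\sqrt s)}$.*

*Proof.* Take a $2n$-cube from Lemma 11. Identify $\{0,1\}^{2n}$ with $\mathbb Z_N^2$, writing least significant bits first. The target is $-\mathit{budget}$.

For each tile, $V$ contains $\mathit{tile}_t(\beta_0,\beta_0,\beta_0)$, modified so that its two produced tokens use new coordinates $\mathsf{Hor}^1_{E(t)}$ and $\mathsf{Ver}^1_{U(t)}$. For each colour $\kappa$ and $1\le i\le n$, it contains the *carry vectors of direction $i$*,
$$-\mathsf{Hor}^i_\kappa(\beta_0)+\mathsf{Hor}_\kappa(\beta_{e_i}),\qquad-\mathsf{Hor}^i_\kappa(\beta_{e_i})+\mathsf{Hor}^{i+1}_\kappa(\beta_0),$$
where $\mathsf{Hor}^{n+1}_\kappa=\mathsf{Hor}_\kappa$. It also contains the analogous vectors of direction $n+i$, with $\mathsf{Ver}$ and $\beta_{e_{n+i}}$.

Each $\alpha_{l,1}$ is an additional anchor. Its set is $\{\alpha_{l,1}\}$ for carry vectors of direction $l$, and $\{\alpha_{l,0},\alpha_{l,1}\}$ for all other vectors.

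Suppose that a tiling exists. An automorphism in $G_C$ taking $F_0$ to $F_u$ gives an anchored copy of any tile vector. It also gives one of any carry vector of direction $l$ with $u_l=0$. Place the tile of cell $u$ at $\beta_u$. Move its produced tokens to the neighbouring cells by carry vectors, following the binary increment. This gives a solution with at most $(2n+1)N^2$ summands.

Conversely, define the *address* $\mathrm{ad}(\beta)\in\{0,1\}^{2n}$ of any datum by letting bit $l$ be the truth value of $\varphi(\beta,\alpha_{l,1})$. For an anchored summand $\theta v$, put $u_l=0$ if $\theta(\alpha_{l,1})=\alpha_{l,1}$, and $u_l=1$ if $\theta(\alpha_{l,0})=\alpha_{l,1}$. By (3) and invariance of $\varphi$, we have $\mathrm{ad}(\theta\beta_0)=u$. For a carry vector of direction $l$ we also have $u_l=0$ and $\mathrm{ad}(\theta\beta_{e_l})=u+e_l$.

Consider the linear map that keeps the cost tokens and, for $1\le i\le n+1$, sends
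$$\mathsf{Hor}^i_\kappa(\beta)\mapsto\mathsf{Hor}_\kappa\big(\mathrm{ad}(\beta)+(2^{i-1},0)\big),\qquad\mathsf{Ver}^i_\kappa(\beta)\mapsto\mathsf{Ver}_\kappa\big(\mathrm{ad}(\beta)+(0,2^{i-1})\big).$$
It sends all anchored carry vectors to zero, and so turns a solution into (2). Lemmas 8 and 10 give hardness.

Finally, take two tiles of one colour, one of them a seed. The resulting instance is positive and has size $O(n^2)$. Every solution uses data with all $4^n$ addresses. ∎

### Pairs

**Lemma 13.** *If $\mathbb D$ has pairs, then Expressibility is NEXPTIME-hard, and $b_{\mathbb D}(s)=\infty$ for some $s$.*

*Proof.* Add preimages of $\{y_0,y_1\}$ and $\{y_1,y_2\}$ to $C$, and let the first be $\gamma_1$. Then $G_C$ fixes $y_0$ and $y_1$.

We first work with tokens located on two-element subsets of $Y$. A token without an argument lies on $\{y_0,y_1\}$. For $p\in\{0,1\}$, write $\mathsf T_p(y)$ for $\mathsf T_p\{y,y_{1-p}\}$. The indices of $\mathsf{Head},\mathsf{Side},\mathsf{Next},\mathsf{Probe}$, and of link and probe rules, are read modulo $2$. Let $R=12N^2$. The rules are:

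- $\mathit{link}_p(y,z)$, where $z\notin\{y_0,y_1\}$:
$$\begin{aligned}&-\mathsf{Len}-\mathsf{Head}_p(y)+\mathsf{Head}_{p+1}(z)+R\,\mathsf{Side}_{p+1}(z)+R\,\mathsf{Next}_p\{y,z\}\\&+\mathsf{Probe}_p\{y_p,z\}-\mathsf{Probe}_p\{y,z\}.\end{aligned}$$
- $\mathit{close}(y)$: $\ -\mathsf{Head}_1(y)+R\,\mathsf{Next}_1\{y,y_0\}$.
- $\mathit{probe}_p(y,y',y'',z)$, where $z\notin\{y,y',y''\}$:
$$-\mathsf{Next}_p\{y,y'\}-\mathsf{Next}_{p+1}\{y',y''\}-\mathsf{Side}_{p+1}(z)-\mathsf{Probe}_p\{y,z\}+\mathsf{Probe}_p\{y'',z\}.$$
- $\mathit{place}_t(e,e',e'',f,f',f'')$:
$$\begin{aligned}&\mathit{tile}_t(\{e,f\},\{e'',f\},\{e,f''\})-\mathsf{Side}_0(e)-\mathsf{Side}_1(f)\\&-\mathsf{Next}_0\{e,e'\}-\mathsf{Next}_1\{e',e''\}-\mathsf{Next}_1\{f,f'\}-\mathsf{Next}_0\{f',f''\}.\end{aligned}$$
- The discarding rules $-\mathsf{Side}_p(y)$ and $-\mathsf{Next}_p\{y,z\}$.

An *application* of a rule assigns elements of $Y$ to its variables, so that the stated conditions hold and every location has two elements. We ask whether some sum of applications cancels
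$$\mathit{stock}=\mathit{budget}+(2N-2)\mathsf{Len}+\mathsf{Head}_1(y_1)+R\big(\mathsf{Side}_0(y_0)+\mathsf{Side}_1(y_1)+\mathsf{Next}_0\{y_0,y_1\}\big).$$

The links are meant to build a cycle. A link from $y$ to $z$ demands that a probe travel from the start to $y$ without meeting $z$. This will force the cycle to be simple.

*From a tiling to a solution.* Use $\mathit{link}_i(y_i,y_{i+1})$ for $1\le i\le2N-2$, and $\mathit{close}(y_{2N-1})$. For each such $i$, use $\mathit{probe}_i(y_j,y_{j+1},y_{j+2},y_{i+1})$ for all $0\le j\le i-2$ with $j\equiv i\pmod 2$. Place the tile of cell $(a,b)$ on $\{y_{2a},y_{2b+1}\}$.

There are at most $2N^2$ probes and placements, so the $\mathsf{Side}$ and $\mathsf{Next}$ tokens suffice. Discard the rest. This solution has $O(N^3)$ summands, and all its locations lie in $\sigma(X)$.

*From a solution to a tiling.* Say that $\mathit{link}_p(y,z)$ *leaves* $y$ and *enters* $z$, and that $\mathit{close}(y)$ leaves $y$. Starting with $z_0=y_0$ and $z_1=y_1$, we maintain the following invariant, which holds for $i=1$.

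> The elements $z_0,\dots,z_i$ are distinct. The links entering them are exactly $\mathit{link}_j(z_j,z_{j+1})$ for $1\le j<i$, each used once.

By the balance of $\mathsf{Head}$ tokens, nothing leaves $z_0$, and exactly one application leaves each of $z_1,\dots,z_i$. There are two cases for the one that leaves $z_i$.

- In the *open* case it is $\mathit{link}_i(z_i,z_{i+1})$. By the invariant, $z_{i+1}$ is new.
- In the *closed* case it is $\mathit{close}(z_i)$. Then $i$ is odd, and we read indices of the $z_j$ modulo $i+1$.

Inspecting the stock, link and close terms gives, for $0\le j\le i$:
$$\mathsf{Side}_{j+1}(z_j)\text{ is never produced, and }\mathsf{Next}_j\{z_j,y\}\text{ is produced only for }y=z_{j+1}.\tag{4}$$
Here $\mathit{link}_j(y,z_j)$ cannot occur, because any link entering $z_j$ has index $j-1$.

Let $z=z_{i+1}$ in the open case. In the closed case, let $z$ be any element outside $\{z_0,\dots,z_i\}$. Call the tokens $\mathsf{Probe}_j\{z_j,z\}$ with $0\le j\le i$ *watched*. We count them.

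1. Every link entering $z$ produces a watched token.
2. A link that consumes a watched token must be $\mathit{link}_j(z_j,z)$. There is one such application in the open case, and none in the closed case.
3. A probe that consumes a watched token also produces one. Indeed, by (4) its last argument cannot be $z_j$, so it is $\mathit{probe}_j(z_j,y',y'',z)$. Using (4) twice, together with $y',y''\ne z$, we get $y'=z_{j+1}$ and $y''=z_{j+2}$, both among $z_0,\dots,z_i$.

Production equals consumption. In the open case, therefore, only one link enters $z_{i+1}$, and the invariant extends. In the closed case, no link enters an element outside $\{z_0,\dots,z_i\}$.

The solution is finite, so the closed case is reached. The $\mathsf{Len}$ tokens then give $i=2N-1$. All $\mathsf{Side}$ tokens lie on this cycle. By (4), every placement has
$$e=z_{2a},\quad e''=z_{2a+2},\quad f=z_{2b+1},\quad f''=z_{2b+3}$$
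for some $a,b\in\mathbb Z_N$. The pairs $\{z_{2a},z_{2b+1}\}$ are distinct. So the placements satisfy (2), and Lemma 10 gives a tiling.

*Returning to $\mathbb D$.* A *lift* of an application replaces the location in each term by any preimage under $\sigma$. For each rule, the possible tuples of preimages form finitely many $G_C$-orbits. These orbits do not depend on $N$ or on the tiles, so we fix representatives in advance. Let $V$ consist of the corresponding lifts, and let $x$ be $-\mathit{stock}$, placed at $\gamma_1$.

Summing over the fibres of $\sigma$ turns an anchored sum for $x$ into a solution as above. Conversely, the solution obtained from a tiling lifts to an anchored sum: choose one preimage for each location, with $\gamma_1$ for $\{y_0,y_1\}$. Lemma 8 gives hardness.

With two tiles of one colour, one of them a seed, the size is bounded independently of $N$. Every solution still uses at least $N^2$ data. ∎

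### Finding a Configuration

We need some results from model theory. We write $\perp$ for forking independence, $\mathrm{rk}$ for Morley rank, and $\mathrm{acl}$ for algebraic closure including imaginaries; see [21]. A data domain is saturated, so all parameters and sequences below can be found in it and its imaginary sorts.

- **(M1)** If a theory is unstable, some formula with parameters in two single variables has the order property. If the theory has the independence property, so does some such formula (Simon [23]).
- **(M2)** If $\varphi(\xi,\eta)$ has the order property but not the independence property, then for some $\psi(\xi)$ with parameters, the sets $\{\xi\mid\psi(\xi)\wedge\varphi(\xi,\eta)\}$ include an infinite chain under strict inclusion (Shelah [22, Theorem II.4.7 and its proof]).
- **(M3)** A stable data domain is $\omega$-stable. Its Morley rank is finite, equals the U-rank, and is additive. Moreover ([6], [21], [18, Fact 2.7]):
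  - it is *one-based*: $A$ and $B$ are independent over $\mathrm{acl}(A)\cap\mathrm{acl}(B)$;
  - it is *totally trivial*: $A\perp_CB$ and $A\perp_CB'$ imply $A\perp_CBB'$;
  - if $e\notin\mathrm{acl}(C)$, then $\mathrm{acl}(Ce)$ contains an element of rank one over $C$.
- **(M4)** A stable theory is monadically stable if it is totally trivial and, over every base, forking is transitive on single elements (Baldwin and Shelah [1]; see [4, Fact 2.8]).

A *tree of depth $h$* in $\mathbb D$ is a $G$-orbit $X$ of data with invariant equivalence relations $X^2=E_0\supseteq\dots\supseteq E_h$, such that every $E_{j-1}$-class contains infinitely many $E_j$-classes.

**Lemma 14.** *Let $\mathbb D$ be a data domain.*

1. *If it has the independence property, it has shattering.*
2. *If it is unstable without the independence property, it has an order.*
3. *If it is stable of Morley rank $h$, then it has pairs, or it is monadically stable and has a tree of depth $h$.*

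*Proof.* The first claim is (M1). For the second, apply (M1) and (M2), and order the data $\eta$ by strict inclusion of their sets.

Suppose that $\mathbb D$ is stable. Let $c$ be a datum and $C$ a finite set of imaginaries. Call $(c,C)$ *split* if $\mathrm{acl}(Cc)$ contains elements $e,f$ of rank one over $C$ with $e\perp_Cf$. Two elements of rank one are dependent exactly when they have the same algebraic closure over the base.

*Case 1: a split pair exists.* Choose one with $\mathrm{rk}(c/C)$ minimal. We may replace $C$ by a finite nonempty set of data that defines it and is independent from $c$ over it. This preserves splitting and the rank.

Let $Y$ be the set of all closures $\mathrm{acl}(Cg)$ with $\mathrm{rk}(g/C)=1$. On the $G_C$-orbit $X$ of $c$, define the equivariant map
$$\sigma(c')=\{y\in Y\mid y\subseteq\mathrm{acl}(Cc')\}.$$
The set $\sigma(c)$ contains the closures of $e$ and $f$. Suppose that it contained a third one, $\mathrm{acl}(Cg)$. Total triviality would give $g\perp_Cef$, so $(c,Cg)$ would be split with smaller rank. Hence $\sigma$ takes two-element values.

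Choose a sequence $e_0,f_0,e_1,f_1,\dots$, independent over $C$, in which the $e_i$ have the strong type of $e$ and the $f_j$ that of $f$. By stationarity, every $(e_i,f_j)$ has the type of $(e,f)$ over $C$. So $y_{2i}=\mathrm{acl}(Ce_i)$ and $y_{2j+1}=\mathrm{acl}(Cf_j)$ show that $\mathbb D$ has pairs.

*Case 2: no pair is split.* Suppose that single elements satisfy $a\not\perp_Cc$, $c\not\perp_Cb$ and $a\perp_Cb$. By $\omega$-stability we may take $C$ finite. By (M3), each of
$$\mathrm{acl}(Cc)\cap\mathrm{acl}(Ca)\qquad\text{and}\qquad\mathrm{acl}(Cc)\cap\mathrm{acl}(Cb)$$
contains an element of rank one over $C$. These two elements are independent, so $(c,C)$ is split, a contradiction. By (M4), the domain is monadically stable.

Let $c$ be a datum of rank $h$. By (M3) there are $e_1,\dots,e_h\in\mathrm{acl}(c)$, each of rank one over its predecessors. Since no pair is split, induction on $j$ shows that $A_j(c)=\mathrm{acl}(e_1\dots e_j)$ does not depend on these choices. On the orbit of $c$, let $E_j$ be agreement of $A_1,\dots,A_j$. Independent realisations of the type of $c$ over $A_{j-1}(c)$ are $E_{j-1}$-equivalent and pairwise $E_j$-inequivalent. This gives the tree. ∎

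**Theorem 15.** *Let $\mathbb D$ be a data domain.*

1. *If $\mathbb D$ is monadically stable of Morley rank $h$, then $b_{\mathbb D}(s)=\Theta(s^h)$ and Expressibility is NP-complete.*
2. *Otherwise $b_{\mathbb D}(s)\ge2^{\Omega(\sqrt s)}$ and Expressibility is PSPACE-hard. If in addition $\mathbb D$ is stable or has the independence property, it is NEXPTIME-hard.*

*All lower bounds hold over the groups $\mathbb Z^d$.*

*Proof.* The second claim follows from Lemmas 9, 12, 13 and 14. For the first, Theorem 5 and Corollary 6 leave only the lower bound on $b_{\mathbb D}$.

By Theorem 5 and Lemma 13, the domain has no pairs. So it has a tree of depth $h$. Fix $c\in X$ and a number $q$. For $1\le j\le h$, choose $c_{j,1},\dots,c_{j,q}$ in distinct $E_j$-classes inside the $E_{j-1}$-class of $c$. Take the target $-\mathsf T_0(c)$ and the base vectors
$$-\mathsf T_h(c)\qquad\text{and}\qquad-\mathsf T_{j-1}(c)+\sum_{i=1}^q\mathsf T_j(c_{j,i})\quad(1\le j\le h).$$
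This instance is positive and has size $O(q)$. Every produced token must be consumed. By induction on $j$, a solution consumes $\mathsf T_j$-tokens in at least $q^j$ distinct $E_j$-classes. It therefore uses at least $q^h$ data. ∎

## 6 Reversibility

In this section $M=\mathbb Z^d$. As in [15], a set $V$ is *reversible* if $-v$ is a permutation sum of $V$ for each $v\in V$. Its permutation sums are then all integer combinations of copies.

**Theorem 16.** *Over a monadically stable data domain, Expressibility for reversible sets is in P.*

*Proof.* For $\rho$ in the group ring $\mathbb ZG$, let $\varepsilon(\rho)$ be the sum of its coefficients. Given a list $v_1,\dots,v_m$, put
$$\mathcal N(x)=\Big\{(\varepsilon(\rho_i))_i\ \Big|\ x=\sum_i\rho_iv_i\Big\}.$$
Embed the input as in Corollary 6. By recursion along Theorem 4, we build a system of linear equations whose integer solutions project onto $\mathcal N(x)$.

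On a finite set, use one unknown for each vector and each group element. For a supergroup of finite index, use the list of all $g_jv_i$, and add up the multiplicities belonging to each $i$.

For a product, intersect the sets for the two restrictions. Indeed, solutions $\rho_i$ and $\rho'_i$ with the same coefficient sums $N_i$ combine to the solution $\rho_i+\rho'_i-N_i\cdot1$.

For a wreath product, use the notation of Theorem 5, and let $\mathcal N'$ refer to the list of nonzero slices. Then $(N_i)_i\in\mathcal N(x)$ if, and only if,
$$(N_i)_{i,\,\alpha\in P_i}\in\mathcal N'(0)+\sum_{\beta\in S}\mathcal N'(x^\beta).$$
Necessity holds because $\mathcal N'(0)$ is a group. For sufficiency, the condition expresses $x$ as an integer combination of placements of slices, with coefficient sum $N_i$ for each slice of $v_i$. So $x-\sum_iN_iv_i$ is an integer combination of differences of two placements of one slice. Each such difference is a difference of two copies of $v_i$, obtained by placing the other slices identically in unused blocks.

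The recursion has fixed depth, and each step makes at most linearly many calls. The system therefore has polynomial size, and its solvability over $\mathbb Z$ is decidable in polynomial time. ∎

The characterisation by weights from [15] also survives on some hard domains. Call an infinite domain *flexible* if:

1. $G$ is transitive and has no invariant equivalence relation other than equality and the total relation;
2. no $G_C$ fixes a datum outside $C$;
3. every finite set lies in a finite set on which its setwise stabiliser acts transitively.

Let $V_0$ consist of those $v\in V$ for which $-\mathrm{wt}(v)$ lies in the rational cone generated by the weights of $V$. Let $\Lambda$ and $\Omega$ be the subgroups of $\mathbb Z^d$ generated by the values and by the weights of the vectors in $V_0$, respectively.

**Proposition 17.** *Over a flexible domain, $y$ is a permutation sum of $V_0$ if, and only if, all its values lie in $\Lambda$ and $\mathrm{wt}(y)\in\Omega$.*

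*Proof.* Necessity is clear. Each $v\in V_0$ is a summand of a sum $w$ of vectors from $V$ with weight zero. All summands of $w$ then lie in $V_0$. Take $S\supseteq\mathrm{supp}(w)$ as in (3). Add one copy of $w$ for each permutation of $S$ induced by $G$, including $w$ itself. The result is constant on $S$, vanishes elsewhere, and has weight zero, so it is zero. Hence $-v$ is a permutation sum of $V_0$, and these sums form a group $U$.

Let $g=v(\alpha)\ne0$ with $v\in V_0$. By (2), some $\theta$ moves $\alpha$ and fixes the rest of the support. Then $v-\theta v=g(\alpha)-g(\theta\alpha)$ lies in $U$, where $g(\beta)$ is the vector with value $g$ at $\beta$. The pairs $(\beta,\gamma)$ with $g(\beta)-g(\gamma)\in U$ form an invariant equivalence relation. By (1) it is total. So $U$ contains every vector of weight zero with values in $\Lambda$.

If $y$ satisfies the two conditions, subtracting an element of $U$ of the same weight leaves such a vector. ∎

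## 7 Applications

### 7.1 Petri Nets with Data

Consider Petri nets whose tokens carry one datum from $\mathbb D$, and whose transitions specify the substructure formed by their variables. Their state equation asks whether the difference of two markings is a permutation sum of transition effects. Every instance of Expressibility arises in this way, by splitting vectors into positive and negative parts.

By Theorem 15, the state equation is NP-complete for monadically stable domains and PSPACE-hard for all others. In particular it is NP-complete for data nested to any fixed depth.

### 7.2 Cyclic Orders and Graphs

The first part of the next theorem shows that PSPACE-hardness is the best general conclusion in Theorem 15.

**Theorem 18.**

1. *Expressibility over the dense cyclic order is PSPACE-complete.*
2. *Over a countably infinite homogeneous graph, Expressibility is NP-complete if the graph or its complement is a disjoint union of cliques. Otherwise it is NEXPTIME-complete.*

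*Proof.* By Lachlan and Woodrow [20], up to complementation these graphs are the disjoint unions of cliques of equal size, the random graph, and the generic $K_t$-free graphs for $t\ge3$. Those of the first kind are monadically stable. In the others, adjacency shatters every finite independent set. The cyclic order has an order once one point is fixed. Theorem 15 and Lemma 9 thus give everything except the PSPACE and NEXPTIME upper bounds.

The remaining domains are flexible. Conditions (1) and (2) follow directly from their extension properties. For the cyclic order, (3) holds by rotating the finite set. For the graphs, Hrushovski [17] and Herwig [13] proved that each finite graph $A$ in the class lies in a finite graph $B$ in the class, such that all partial isomorphisms of $A$ extend to automorphisms of $B$. Embed $B$ over $A$, and take the orbit of $\mathrm{Aut}(B)$ that contains $A$.

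Compute $V_0$ by linear programming. By Farkas' lemma we can also compute an integer linear form $\lambda$ that is nonnegative on the weights of $V$ and positive on those of $V\setminus V_0$. A solution therefore has at most $\lambda(\mathrm{wt}(x))$ summands from $V\setminus V_0$, which is at most exponential in the input length. Guess these summands together with a finite structure containing them, and test the remainder by Proposition 17. This is an NEXPTIME algorithm.

For the cyclic order we avoid storing the structure. Regard the domain as $\mathbb Q$ with its induced cyclic order. A copy of $v$ places some rotation of its list of values at increasing rationals. For each $v\in V\setminus V_0$, each rotation and each $j$, keep a binary counter of the summands that have placed exactly $j$ values so far. Guess the initial counters, and check that the weight of the remainder lies in $\Omega$.

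Now sweep from left to right. Each step handles either the next datum of $\mathrm{supp}(x)$ or a new datum. Guess how many summands from each counter place their next value there. Check that the remainder at this datum lies in $\Lambda$, and update the counters. Accept when all summands are complete and all of $\mathrm{supp}(x)$ has been handled. Since the order is dense and has no endpoints, accepting sweeps correspond to solutions. The sweep uses polynomial space, and Savitch's theorem completes the proof. ∎

## References

1. J. T. Baldwin, S. Shelah. Second-order quantifiers and the complexity of theories. *Notre Dame J. Formal Logic* 26, 1985.
2. B. Bodor. Classification of ω-categorical monadically stable structures. arXiv:2011.08793.
3. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
4. S. Braunfeld, M. C. Laskowski. Worst case expansions of complete theories. arXiv:2107.10920.
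5. A. Cheng, J. Esparza, J. Palsberg. Complexity results for 1-safe nets. *Theoret. Comput. Sci.* 147, 1995.
6. G. Cherlin, L. Harrington, A. H. Lachlan. ℵ₀-categorical, ℵ₀-stable structures. *Ann. Pure Appl. Logic* 28, 1985.
7. E. J. Cockayne, P. J. Lorimer. The Ramsey number for stripes. *J. Austral. Math. Soc.* 19, 1975.
8. F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34, 2006.
9. A. Ghosh, P. Hofman, S. Lasota. Solvability of orbit-finite systems of linear equations. LICS 2022.
10. A. Ghosh, P. Hofman, S. Lasota. Orbit-finite linear programming. LICS 2023.
11. R. L. Graham, B. L. Rothschild, J. H. Spencer. *Ramsey Theory*. Wiley, 1990.
12. R. Guttenberg, Ł. Kamiński, S. Lasota. Integer reachability in data VASS. arXiv:2610.23725.
13. B. Herwig. Extending partial isomorphisms for the small index property of many ω-categorical structures. *Israel J. Math.* 107, 1998.
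14. P. Hofman, S. Lasota. Linear equations with ordered data. CONCUR 2018.
15. P. Hofman, J. Leroux, P. Totzke. Linear combinations of unordered data vectors. LICS 2017. Numbering follows arXiv:1610.01470.
16. P. Hofman, J. Różycki. Linear equations for unordered data vectors in $[D]^k\to\mathbb Z^d$. *Log. Methods Comput. Sci.* 18(4), 2022.
17. E. Hrushovski. Extending partial isomorphisms of graphs. *Combinatorica* 12, 1992.
18. V. Koponen. Homogeneous 1-based structures and interpretability in random structures. arXiv:1403.3757.
19. A. H. Lachlan. ℵ₀-categorical tree-decomposable structures. *J. Symbolic Logic* 57, 1992.
20. A. H. Lachlan, R. E. Woodrow. Countable ultrahomogeneous undirected graphs. *Trans. Amer. Math. Soc.* 262, 1980.
21. A. Pillay. *Geometric Stability Theory*. Oxford University Press, 1996.
22. S. Shelah. *Classification Theory*, second edition. North-Holland, 1990.
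23. P. Simon. A note on NIP and stability in one variable. arXiv:2103.15799.
24. J. Yang, M. Bojańczyk, B. Klin. The finite length property of the Rado graph and friends. arXiv:2605.21681.
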